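\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=32mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bs}{\bar\sigma}
\newcommand{\hg}{\hat\gamma}

\begin{document}
\frenchspacing

\begin{center}
{\Large\sc A minimal $b$ operator for $D=11$ supergravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{6mm}

\begin{quote}
\textbf{Abstract:}
The $b$ operator of $D=11$ supergravity is constructed in closed form on
minimal pure spinor superfields, together with the operator $R_a$ of the cubic
interaction. Both are covariant, manifestly supersymmetric and local in
space-time, and they map polynomials in the pure spinor to polynomials. The main
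tool is an action of $\mathfrak{so}(11,2)$ in which the pure spinor constraints
are the translations. The $b$ operator is shown to be unique up to BRST-exact
terms. We also prove that no local covariant minimal $b$ operator is nilpotent,
either in $D=11$ or in $D=10$. Consequences for Siegel gauge and for the
propagator are derived.
\end{quote}

\tableofcontents

\section{Introduction}

Pure spinor superfields \cite{Overview,Review} describe $D=11$ supergravity with
all $32$ supersymmetries manifest, and with an action that is polynomial around
flat space \cite{Towards,Manifest}. The kinetic operator is
$Q=\lambda^\alpha D_\alpha$. Everything beyond the free equation of motion relies
on operators of negative ghost number. The cubic vertex contains an operator
$R_a$, and the propagator contains the $b$ operator, whose anticommutator with
$Q$ is the wave operator.

Such operators are usually written with the non-minimal variables of ref.
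\cite{NonMinimal}. In $D=11$, the non-minimal $b$ was found by Cederwall and
Karlsson \cite{Loops}, and simplified in refs. \cite{Simplified,Taming}. It has
poles on the $16$-dimensional singular subspace of pure spinor space. For $D=10$
super-Yang--Mills theory, Cederwall \cite{Review,MinimalB} found an alternative,
$b'$, which acts on polynomials in $\lambda$ alone. The existence of a $D=11$
counterpart was conjectured in ref. \cite{Review}, and its construction was left
open. The $D=10$ Ansatz has two terms, because the functions of a given degree in
$\lambda$ form a single Lorentz module. In $D=11$ the number of modules grows with
the degree, and no equally small Ansatz is available.

In the present paper we construct the $D=11$ operator, eq. \eqref{bEq}, and a
minimal $R_a$, eq. \eqref{REq}. We prove that any two supersymmetric minimal $b$
operators differ by a $Q$-exact term. We then settle the question of nilpotency.
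The non-minimal $b$ in $D=10$ squares to zero \cite{Chandia,Jusinskas}, while
ref. \cite{MinimalB} considered it likely that $b'$ does not. We show that
$b^2\neq0$ for \emph{every} local covariant minimal $b$, in both dimensions.

Two earlier works are close to the construction. Guillen \cite{Taming} expressed
the non-minimal $b$ as a sum of three terms built from ``physical operators''.
Our formula follows that pattern, and what is new is its realisation on minimal
superfields. Hahner and Saberi \cite{CY2} use homotopy transfer to describe the
supergravity interactions with minimal variables. The operator $\rho_a$ below is
an explicit example of such a transferred operator.

The algebra of functions of a pure spinor is examined in Section
\ref{FunctionSection}. The operators are constructed in Section
\ref{OperatorSection}, where uniqueness is also proven. Section \ref{GaugeSection}
deals with nilpotency and gauge fixing, and Section \ref{RemarksSection} with what
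remains to be done. Apart from standard representation theory and homological
algebra, we use only the known results stated in Section \ref{ConventionSection}.

\section{Functions of a $D=11$ pure spinor\label{FunctionSection}}

\subsection{Conventions, modules and cohomology\label{ConventionSection}}

We work over $\mathbb C$, with the metric $\delta_{ab}$ on the vector module $V$.
The $32\times32$ matrices $\gamma_a$ are Hermitean, and the charge conjugation
matrix $\Omega$ is real, orthogonal and antisymmetric. The matrices
\begin{align}
\sigma_a=\Omega\gamma_a\;,\qquad \bs_a=\sigma_a^\dagger=\gamma_a\Omega^{-1}
\end{align}
and $\Omega\gamma_{ab}$ are symmetric, while $\Omega\gamma_{abc}$ is
antisymmetric. With $P_a=-2\partial_a$, the covariant derivatives are
\begin{align}
D_\alpha=\frac{\partial}{\partial\theta^\alpha}+\tfrac12(\sigma_a\theta)_\alpha P_a\;,
\qquad \{D_\alpha,D_\beta\}=(\sigma_a)_{\alpha\beta}P_a\;.
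\end{align}
We normalise $b$ by $\{Q,b\}=P^2=4\Box$.

Let $\cI$ be the ideal generated by $A_a=\frac12(\lambda\sigma_a\lambda)$, and let
$S=\mathbb C[\lambda]/\cI$. A minimal superfield is a function of $x$ and $\theta$
with values in $S$. ``Degree'' will mean degree in $\lambda$. It is measured by
$N=\lambda^\alpha\omega_\alpha$, where $\omega_\alpha=\partial/\partial\lambda^\alpha$.

The first known result we need is the module content of $S$
\cite{CNT,Character,Movshev}. The part of degree $n$ is
\begin{align}
S_n=\bigoplus_{j=n,\,n-2,\,\ldots\,\geq0}S_{n,j}\;,\qquad
S_{n,j}=(0,\tfrac{n-j}2,0,0,j)\;.\label{ModulesEq}
\end{align}
In an orthonormal basis $e_1,\ldots,e_5$ of weights, $S_{n,j}$ has highest weight
$\frac12(n,n,j,j,j)$. The quadratic Casimir operator is
$c_2=\sum_r\ell_r(\ell_r+11-2r)$ on the module with highest weight $\ell$. Thus,
on $S$,
\begin{align}
c_2=\tfrac12N(N+16)+\tfrac34j(j+6)\;.\label{CasimirEq}
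\end{align}
This lets us treat $j(j+6)$ as an operator. We will often meet the combination
\begin{align}
\Xi=(N-j+6)(N+j+12)=(N+9)^2-(j+3)^2\;,
\end{align}
which is a polynomial in $N$ and $c_2$, and is strictly positive on $S$.

The second result is the zero-mode cohomology $\cH$, the cohomology of
$Q_0=\lambda^\alpha\partial/\partial\theta^\alpha$. It was found in ref. \cite{CNT}
and confirmed in ref. \cite{Movshev}. Its non-zero parts $\cH^{n,m}$, at
$\lambda^n\theta^m$, are
\begin{align}
\begin{array}{l|l}
(n,m)&\cH^{n,m}\\ \hline
(0,0),\ (7,9)&(00000)\\
(1,1),\ (6,8)&(10000)\\
(2,2),\ (5,7)&(10000)\oplus(01000)\\
(2,3),\ (5,6)&(00001)\\
(3,3),\ (4,6)&(00000)\oplus(00100)\oplus(20000)\\
(3,4),\ (4,5)&(00001)\oplus(10001)
\end{array}\label{TableEq}
\end{align}
The space $\cH^{1,1}$ is spanned by $\xi_a=(\lambda\sigma_a\theta)$. In $D=10$, the
zero-mode cohomology contains only scalars, vectors and spinors
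\cite{Superparticle,CNT}. The zero-mode cohomology is not used in the construction
of $b$. It enters only in the proofs of uniqueness and non-nilpotency.

\subsection{The constraint and the conformal algebra}

Give $\mathbb C[\lambda]$ the Fock inner product, in which
$\omega_\alpha=(\lambda^\alpha)^\dagger$. Then
$B_a=A_a^\dagger=\frac12(\omega\bs_a\omega)$. The orthogonal complement of $\cI$
consists of the polynomials annihilated by all $B_a$, which we call harmonic. We
identify $S$ with this space, and write $\Pi$ for the projection on it. On $S$,
$\lambda^\alpha$ acts as multiplication followed by $\Pi$. The derivative
$\omega_\alpha$ preserves harmonicity, so it is a well defined operator on $S$,
adjoint to $\lambda^\alpha$. It is the analogue of the invariant derivative of
refs. \cite{Operators,MinimalB}.

A direct calculation in $\mathbb C[\lambda]$ gives
\begin{align}
K_{ab}\equiv[B_a,A_b]=(\lambda\sigma_b\bs_a\omega)+16\delta_{ab}
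=(N+16)\delta_{ab}-2M_{ab}\;,\label{KDefEq}
\end{align}
where $M_{ab}=\frac12(\lambda\sigma_{[a}\bs_{b]}\omega)$ are the Lorentz generators.
They obey $[M_{ab},A_c]=A_a\delta_{bc}-A_b\delta_{ac}$, and
$c_2=-\frac12M_{ab}M_{ab}$. So $A_a$, $B_a$, $M_{ab}$ and $N+16$ span an oscillator
realisation \cite{Oscillator} of $\mathfrak{so}(11,2)$. The constraints are the
translations, and $S$ is the space of primary states. In particular, $K_{ab}$
commutes with $\Pi$.

Consider $K$ as an operator on $S\otimes V$, acting as $(K\Phi)_a=K_{ab}\Phi_b$.
It is self-adjoint, and
\begin{align}
\langle\Phi,K\Phi\rangle=\|A_a\Phi_a\|^2\;,\label{NormEq}
\end{align}
with the product on the right taken in $\mathbb C[\lambda]$. Like Kostant's
Laplacian \cite{Kostant}, $K$ is a difference of Casimir operators. If
$c_2^{\rm tot}$ is the Casimir operator of $S\otimes V$, then
$(c_2^{\rm tot}-c_2-10)\Phi_a=-2M_{ab}\Phi_b$, and therefore
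\begin{align}
K=N+6+c_2^{\rm tot}-c_2\;.
\end{align}
The product $S_{n,j}\otimes V$ contains at most five modules, each once. We list
them by the shift of the highest weight:
\begin{align}
\begin{array}{c|ccccc}
\hbox{shift}&+e_1&+e_3&0&-e_5&-e_2\\ \hline
\hbox{present if}&\hbox{always}&j<n&j\geq1&j\geq2&j<n\\
K&2n+16&n+j+12&n+6&n-j+6&0
\end{array}\label{SpectrumEq}
\end{align}
Let $\cU$ be the sum of all the $+e_1$ components of $S\otimes V$, and $\cK$ the
sum of all the $-e_2$ components. Since $j\leq n$, the table shows that
\begin{align}
\cK=\ker K\;,\qquad \cU=\ker(2N+16-K)\;.
\end{align}
It also gives the inverse of $K$ on $\cK^\perp$ as a cubic polynomial in $K$:
\begin{align}
K^{-1}&=\frac{p(0)-p(K)}{p(0)\,K}\;,\qquad p(0)=2(N+8)(N+6)\,\Xi\;,\label{KInvEq}\\
p(z)&=(z-2N-16)(z-N-6)\bigl[(z-N-9)^2-(j+3)^2\bigr]\;.\nonumber
\end{align}

\subsection{Reduction to eight variables\label{EightSection}}

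Covariant identities on $S$ can be tested on an $8$-dimensional linear subspace of
pure spinor space. It is a fibre of the desingularisation studied in refs.
\cite{Character,Movshev}. With Pauli matrices $\tau_i$, take
\begin{gather}
\gamma_{1,2}=\tau_{1,2}\otimes1\otimes1\;,\qquad
\gamma_{3,4}=\tau_3\otimes\tau_{1,2}\otimes1\;,\qquad
\gamma_m=\tau_3\otimes\tau_3\otimes\hg_m\;,\nonumber\\
\Omega=i\tau_2\otimes\tau_1\otimes1\;.
\end{gather}
Here $m=5,\ldots,11$, and $\hg_m$ are imaginary antisymmetric $8\times8$ gamma
matrices. The spinor splits into four $8$-component blocks,
\begin{align}
\mu=\lambda^{++}\;,\qquad\nu_1=\lambda^{-+}\;,\qquad\nu_2=\lambda^{+-}\;,
\qquad\chi=\lambda^{--}\;.
\end{align}
We assign \emph{depth} $0$ to $\mu$, depth $1$ to $\nu_r$ and depth $2$ to $\chi$.
A polynomial of degree $n$ and Lorentz weight $\ell$ then has depth
$n-\ell_1-\ell_2$. We write $\partial_I=\partial/\partial\mu^I$, $I=1,\ldots,8$.
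The vectors $\mu$ and $i\hg_m\mu$ form an orthogonal frame, so
\begin{align}
(\hg_m\mu)^I(\hg_m\mu)^J=\mu^I\mu^J-\mu^2\delta^{IJ}\;.\label{SevenEq}
\end{align}

Define $a_r=\frac12(\gamma_{2r-1}+i\gamma_{2r})$ for $r=1,2$. Then
\begin{gather}
\gamma_a\otimes\gamma_a=2\sum_r(a_r\otimes a_r^\dagger+a_r^\dagger\otimes a_r)
+\gamma_m\otimes\gamma_m\;,\label{SplitEq}\\
(a_r\lambda)^{++}=\nu_r\;,\qquad(a_r^\dagger\lambda)^{++}=0\;,\nonumber
\end{gather}
and
\begin{align}
(\lambda\Omega a_1^\dagger\lambda)=2\mu\cdot\nu_2\;,\qquad
(\lambda\Omega a_2^\dagger\lambda)=-2\mu\cdot\nu_1\;,\qquad
(\lambda\Omega a_1^\dagger a_2^\dagger\lambda)=\mu^2\;.\label{BilinearEq}
\end{align}
The constraints $\mu\cdot\nu_r$ have depth $1$, and the other nine have depth at
least $2$. Every polynomial $f(\mu)$ is therefore harmonic. If it has degree $n$,
then
\begin{align}
\Pi(\nu_r^If)=\nu_r^If-\frac{\mu\cdot\nu_r}{n+7}\,\partial_If\;.\label{ProjEq}
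\end{align}
Indeed, the subtracted term lies in $\cI$, and the right hand side is annihilated
by $\partial_\mu\cdot\partial_{\nu_s}$ for $s=1,2$. The remaining $B_a$ lower the
depth by at least $2$.

The depth $0$ part of $S_{n,j}$ is the $Spin(7)$ module $(00j)$. It consists of
$(\mu^2)^{(n-j)/2}$ times the polynomials of degree $j$ annihilated by
$\partial^2=\partial_I\partial_I$. Hence, at depth $0$,
\begin{align}
\mu^2\partial^2=(N-j)(N+j+6)=N(N+6)-j(j+6)\;.\label{LaplaceEq}
\end{align}

Now let $T^{\mathsf i}$ be the components of a tensor operator on $S$ of fixed
ghost number. Suppose that $T^{\mathsf i}f$ has no depth $0$ part, for all
$\mathsf i$ and all $f=f(\mu)$. The space $S$ is generated from depth $0$ by the
Lorentz generators that increase the depth. Commuting one of them through
$T^{\mathsf i}$ produces other components of $T$, and once it stands on the left
it gives positive depth. By induction, $T^{\mathsf i}f$ has no depth $0$ part for
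any $f\in S$. The $T^{\mathsf i}f$ span a submodule of $S$, and every non-zero
submodule contains vectors of depth $0$. So $T=0$. In other words,
\emph{a covariant identity on $S$ holds as soon as it holds between states of
depth $0$.}

\subsection{Shift symmetry}

Elements of $S\otimes V$ of the form $(\gamma_a\lambda)^\alpha\varrho_\alpha$ will
be called shifts. Eq. \eqref{KDefEq} gives
\begin{align}
(\sigma_a\lambda)_\alpha(\bs_b\omega)^\alpha\Phi_b=\bigl((2N+16-K)\Phi\bigr)_a\;.
\end{align}
The operator on the right is invertible on $\cU^\perp$, so every element of
$\cU^\perp$ is a shift. Conversely, a shift of degree $n$ comes from
$S_{n-1}\otimes(00001)$, where all weights have $\ell_1\leq\frac n2$. It therefore
has no component in $\cU$. The shifts are precisely $\cU^\perp$.

Next, let
\begin{align}
F_{ab}=(\lambda\Omega\gamma_{ab}\lambda)\;,\qquad
\bar F_{ab}=F_{ba}^\dagger=(\omega\gamma_{ab}\Omega^{-1}\omega)\;.
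\end{align}
As matrices, $F:S_{n-2}\otimes V\to S_n\otimes V$ and $\bar F$ are adjoint maps. By
\eqref{SpectrumEq}, the only highest weights common to the two spaces are
$\frac12(n,n-2,j,j,j)$. Each occurs once on either side, in $\cU$ and in $\cK$
respectively. Thus $F$ annihilates $\cU^\perp$, and $\bar F$ annihilates
$\cK^\perp$. On the $-e_2$ component of $S_{n,j}\otimes V$, $F\bar F$ acts as a
number $\varkappa$.

To find $\varkappa$, take the trace over $V$. The result,
$\sum_{a,b}F_{ab}F_{ab}^\dagger$, is a scalar on $S_{n,j}$ and can be evaluated at
depth $0$. In the unitary basis corresponding to $\sqrt2a_r$, $\sqrt2a_r^\dagger$,
$\gamma_m$, the only components of $F$ with depth $0$ are $\pm2\mu^2$, by eq.
\eqref{BilinearEq}. The trace is therefore
\begin{align}
8\mu^2\partial^2=8(n-j)(n+j+6)\;.
\end{align}
It also equals $\varkappa$ times the ratio between the dimension of the $-e_2$
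component and that of $S_{n,j}$. In Weyl's dimension formula, the shifted weight
$\frac12(n+9,n+7,j+5,j+3,j+1)$ has $n+7$ replaced by $n+5$. The ratio is
\begin{align}
\frac{n+5}{n+7}\cdot\frac{2(n+7)}{n+8}
\prod_{t=1,3,5}\frac{(n+5)^2-(j+t)^2}{(n+7)^2-(j+t)^2}
=\frac{2(n+5)(n-j)(n+j+6)}{(n+8)\,\Xi}\;.
\end{align}
We obtain
\begin{align}
\varkappa=\frac{4(N+8)\,\Xi}{N+5}\;.\label{KappaEq}
\end{align}
As a check, $N=2$, $j=0$ gives $640$. This agrees with the sum of the squared
norms of $F_{a1}$, which is $10\cdot64$.

Since $\varkappa\neq0$, the map $F$ is an isomorphism from $\cU$ to $\cK$, with
inverse $\bar F\varkappa^{-1}$. Its kernel in $S\otimes V$ consists exactly of the
shifts.

\section{Negative ghost number operators\label{OperatorSection}}

\subsection{The operators $C_a$ and $R_a$}

Let $q=\lambda^\alpha D_\alpha$ be the operator on superfields with unconstrained
$\lambda$. Then $q^2=A_aP_a$, and $Q=\Pi q$. For a harmonic superfield $f$,
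\begin{align}
B_aqf=E_af\;,\qquad E_a=(\omega\bs_aD)\;.
\end{align}
The vector $Ef$ takes values in $\cK^\perp$. Indeed, if $\Phi\in\cK$, eq.
\eqref{NormEq} gives $A_a\Phi_a=0$, so that
$\langle\Phi_a,B_aqf\rangle=\langle A_a\Phi_a,qf\rangle=0$. We may therefore define
\begin{align}
C_a=(K^{-1})_{ab}\,(\omega\bs_bD)\;,\label{CEq}
\end{align}
with $K^{-1}$ given by eq. \eqref{KInvEq}. Since
$B_aA_bC_bf=K_{ab}C_bf=E_af$, the superfield $qf-A_bC_bf$ is harmonic. This means
that
\begin{align}
Qf=qf-A_bC_bf\;.
\end{align}
Acting once more with $q$ gives
\begin{align}
qQf=A_b(P_b-qC_b)f\;.
\end{align}
Now apply $\Pi B_a$. The left hand side becomes $E_aQf=K_{ab}C_bQf$. On the right
we use $B_aA_b=K_{ab}+A_bB_a$ and $\Pi A_b=0$, and get $K_{ab}(P_b-QC_b)f$. Hence
$K_{ab}\rho_b=0$, where
\begin{align}
\rho_a=P_a-\{Q,C_a\}\;.\label{RhoEq}
\end{align}
So $\rho$ takes values in $\cK$, where $F$ can be inverted. The term $C_aQ$ takes
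values in $\cK^\perp$ and is removed by $\bar F\varkappa^{-1}$. The operator
\begin{align}
R_a=\bar F_{ab}\,\frac{N+5}{4(N+8)\,\Xi}\,(P_b-QC_b)\label{REq}
\end{align}
thus takes values in $\cU$, and satisfies
\begin{align}
F_{ab}R_b=P_a-\{Q,C_a\}\;.\label{FREq}
\end{align}
The right hand side commutes with $Q$, so $F_{ab}[Q,R_b]=0$. It follows that
\begin{align}
[Q,R_a]\ \hbox{ takes values in the shifts}\;.\label{ShiftEq}
\end{align}

These are the properties required of $R_a$ in refs. \cite{Towards,Manifest}. It
has ghost number $-2$, and it maps the cohomology of $\Psi$ to that of a vector
superfield $\Phi_a=R_a\Psi$ taken modulo shifts. At non-zero momentum this map is
injective. Namely, if $\Psi$ is closed and $R_a\Psi$ is exact modulo shifts, then
eq. \eqref{FREq} shows that $P_a\Psi$ is exact.

\subsection{The $b$ operator}

From eq. \eqref{FREq},
\begin{align}
\{Q,P_aC_a\}=P^2-P_aF_{ab}R_b\;.\label{FirstEq}
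\end{align}
To remove the last term, introduce
\begin{align}
G_a=(\gamma_a\lambda)^\alpha D_\alpha\;,\qquad\{Q,G_b\}=P_aF_{ab}\;.
\end{align}
The product $G_aR_a$ does not suffice, since $G_a$ fails to annihilate the shift
$[Q,R_a]$. We will repair this by adding a $Q$-exact term to $G_a$. Define the
following operators on $S$:
\begin{align}
\Gamma_a=(\gamma_a\lambda)^\alpha\omega_\alpha\;,\qquad
Z_a=\frac{N+6}{N+10}\,\Gamma_a\;,\qquad
L=\tfrac12j(j+6)+\tfrac72N\;.
\end{align}
We need the two identities
\begin{align}
Z_a(\gamma_a\lambda)^\alpha&=[L,\lambda^\alpha]\;,\label{IdOneEq}\\
\bigl[[L,\lambda^\alpha],\lambda^\beta\bigr]
&=(\gamma_a\lambda)^\alpha(\gamma_a\lambda)^\beta\;.\label{IdTwoEq}
\end{align}

By Section \ref{EightSection}, it is enough to verify them between states of depth
$0$. Only the components with $\lambda^\alpha=\mu^I$, $\lambda^\beta=\mu^J$ then
contribute. Eq. \eqref{LaplaceEq} gives
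\begin{align}
[L,\mu^I]=\mu^I(N+7)-\mu^2\partial_I\;.\label{LmuEq}
\end{align}
The commutator of this with $\mu^J$ is $\mu^I\mu^J-\mu^2\delta^{IJ}$. By eqs.
\eqref{SplitEq} and \eqref{SevenEq}, so is the right hand side of eq.
\eqref{IdTwoEq}. This proves the second identity.

For the first, let $f(\mu)$ have degree $n$. On functions independent of $\chi$,
$(a_r^\dagger\lambda)^\alpha\omega_\alpha$ acts as $\mu\cdot\partial_{\nu_r}$. Using
eqs. \eqref{SplitEq}, \eqref{ProjEq} and \eqref{SevenEq}, we find
\begin{align}
\Gamma_a(\gamma_a\lambda)^If
&=2\sum_r\mu\cdot\partial_{\nu_r}\Pi(\nu_r^If)
+(\hg_m\mu)^J\partial_J\bigl((\hg_m\mu)^If\bigr)\nonumber\\
&=4\Bigl(\mu^I-\frac{\mu^2\partial_I}{n+7}\Bigr)f
+\bigl(7\mu^I+n\mu^I-\mu^2\partial_I\bigr)f\nonumber\\
&=\frac{n+11}{n+7}\bigl((n+7)\mu^I-\mu^2\partial_I\bigr)f\;.
\end{align}
The result has degree $N=n+1$. The prefactor in $Z_a$ therefore cancels
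$\frac{n+11}{n+7}$, and we recover eq. \eqref{LmuEq}. This proves eq.
\eqref{IdOneEq}.

Now set
\begin{align}
W_a=G_a-[Z_a,Q]=W_a^\beta D_\beta\;,\qquad
W_a^\beta=(\gamma_a\lambda)^\beta-[Z_a,\lambda^\beta]\;.
\end{align}
Since $Q^2=0$, we still have $\{Q,W_b\}=P_aF_{ab}$. In addition, $W_a$ annihilates
the shifts. Multiplication operators on $S$ commute, so the two identities give
\begin{align}
W_a^\beta(\gamma_a\lambda)^\alpha
=(\gamma_a\lambda)^\beta(\gamma_a\lambda)^\alpha
-[Z_a(\gamma_a\lambda)^\alpha,\lambda^\beta]=0\;.\label{WShiftEq}
\end{align}
Together with eq. \eqref{ShiftEq}, this implies
\begin{align}
\{Q,W_bR_b\}=\{Q,W_b\}R_b-W_b[Q,R_b]=P_aF_{ab}R_b\;,
\end{align}
which cancels the unwanted term in eq. \eqref{FirstEq}.

Finally, $Z_aR_a=0$, because $R$ takes values in $\cU$, and $\cU$ has no module in
common with $S$ at the same degree. So $P_aC_a+W_aR_a$ reduces to
\begin{align}
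\boxed{\;b=P_aC_a+(\gamma_a\lambda)^\alpha D_\alpha R_a
-\frac{N+6}{N+10}\,\Gamma_a\,Q\,R_a\;}\label{bEq}
\end{align}
We have shown the following.

\begin{quote}
\emph{The operator \eqref{bEq}, with $C_a$ and $R_a$ given by eqs. \eqref{CEq} and
\eqref{REq}, satisfies $\{Q,b\}=P^2$ on minimal $D=11$ superfields of all
degrees.}
\end{quote}
It is Lorentz covariant, and it is supersymmetric since $x$ and $\theta$ enter only
through $D_\alpha$ and $P_a$. It is of third order in $D$, with $P$ counted as
second order. Its only denominators are $N+6$, $N+8$, $N+10$ and $\Xi$, none of
which vanishes on $S$.

At low degree the formula simplifies. On $\Psi=\lambda^\alpha\Psi_\alpha$ we have
$R_a\Psi=0$, and $K=16$ on $S_0\otimes V$. Thus
$b\Psi=\frac1{16}P_a\bs_a^{\alpha\beta}D_\alpha\Psi_\beta$, which is the Lorenz
condition for the $1$-form ghost. In degree $2$, $b=P_aC_a+\frac4{11}G_aR_a$.

Eq. \eqref{WShiftEq} can be checked on the constant function without the use of
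Section \ref{EightSection}. In $S$, write $\lambda\lambda^T\Omega=X_2+X_5$, where
$X_k$ is of rank $k$ in gamma matrices. Then $\gamma_aX_2\gamma_a=7X_2$,
$\gamma_aX_5\gamma_a=-X_5$ and $\Gamma_a(X_2+X_5)=[\gamma_a,X_5]$. The three terms
of $W_a^\beta(\gamma_a\lambda)^\alpha$ give
\begin{align}
(-7X_2+X_5)-\tfrac8{12}\cdot12X_5+\tfrac7{11}\cdot11(X_2+X_5)=0\;.
\end{align}

\subsection{Uniqueness}

Let $X$ be the difference between two covariant supersymmetric $b$ operators, both
of third order in the above sense. Then $\{Q,X\}=0$. We will show that $X$ is
$Q$-exact.

Consider superfields that are polynomial in $x$. Let $w$ be the grading in which
$\theta$ counts as $1$ and $x$ as $2$, so that $Q$ lowers $w$ by $1$. The ordered
monomials of order $k$ in $D$ and $P$, evaluated at the origin, form a basis dual
to the polynomials with $w=k$. A supersymmetric operator of order $k$ is therefore
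determined by its action on superfields with $w=k$, and this action can be
prescribed freely.

Write $H^n_w$ for the cohomology of $Q=Q_0+\frac12\xi_aP_a$ at degree $n$ and grade
$w$. By homotopy transfer (see ref. \cite{Perspectives}), it is the cohomology of
a differential on $\cH\otimes\mathbb C[x]$. The identification respects both
gradings, the Lorentz action and the action of $P_a$.

Suppose that $X$ vanishes in all degrees below $n$, as it trivially does for
$n=1$. In degree $n$ it then annihilates exact superfields, and induces a
covariant map
\begin{align}
H^n_3\longrightarrow S_{n-1}\;.\label{ObstructionEq}
\end{align}
If this map is zero, the action of $X$ at $w=3$ factors through $Q$. By complete
reducibility, $X=YQ$ in degree $n$, for a covariant supersymmetric second order
operator $Y$ from degree $n+1$ to degree $n-1$. Extend $Y$ by zero to the other
degrees. Then $X+[Q,Y]$ vanishes in all degrees up to and including $n$, and we
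can continue. Each degree is changed only finitely many times.

It remains to show that the map \eqref{ObstructionEq} is always zero. By
\eqref{TableEq}, $H^n_3$ can be non-zero only for $n=1,2,3$.

For $n=1$, it is a subquotient of the span of $x_a\xi_b$. The only scalar there is
$x_a\xi_a=-\frac12Qx^2$, which is exact, so there is no map to $S_0$. For $n=3$, it
is a subquotient of $\cH^{3,3}$, which has no module in common with
$S_2=(01000)\oplus(00002)$.

For $n=2$, it is a subquotient of $\cH^{2,3}=(00001)$. This is the same module as
$S_1$, so a further argument is needed. Let $v_a$ be the vector in $\cH^{2,2}$. The
element $x_{[a}v_{b]}$ is closed, because $\cH^{3,3}$ contains no $2$-form. Let
$\Psi_{ab}$ be closed superfields representing it covariantly. The derivatives of
$x_{[a}v_{b]}$ span the $v_a$. These are not exact, because the span of $x_a\xi_b$
contains no vector. So translations act non-trivially on the class of $\Psi_{ab}$.

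Translations are anticommutators of supersymmetries. Some supersymmetry variation
of $\Psi_{ab}$ is therefore non-zero in $H^2_3$, and by irreducibility these
variations span $H^2_3$. On the other hand, $X\Psi_{ab}$ is closed, of degree $1$
and with $w=1$. Covariance makes it a multiple of
$(\lambda\Omega\gamma_{ab}\theta)$, which is not closed. Hence $X\Psi_{ab}=0$.
Being supersymmetric, $X$ also annihilates the variations of $\Psi_{ab}$, and the
map \eqref{ObstructionEq} is zero.

\begin{quote}
\emph{Every covariant supersymmetric minimal $b$ operator of third order in $D=11$
equals the operator \eqref{bEq} plus $[Q,Y]$, for some covariant supersymmetric
$Y$ of second order and ghost number $-2$.}
\end{quote}

\section{Gauge fixing\label{GaugeSection}}

\subsection{Nilpotency}

One might hope to use the freedom in $Y$ to achieve $b^2=0$. This is impossible,
even if supersymmetry is given up. In this Section, a \emph{local} $b$ operator is
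any Lorentz covariant solution of $\{Q,b\}=P^2$ on minimal superfields which is a
polynomial in $P_a$, with coefficients acting on $\lambda$ and $\theta$. It is
assumed to have the canonical ghost number and dimension, so that it lowers the
degree by $1$ and $w$ by $3$. We treat $D=11$ and $D=10$ together.

Assume that $b^2=0$. Then $d=Q+b$ satisfies $d^2=P^2$. We use the relation between
such factorisations of a quadric and Clifford modules, familiar from ref.
\cite{BEH}. Expand
\begin{align}
d=d_0+P_ad_a+P_aP_bd_{ab}+\ldots\;,\qquad d_0=Q_0+b_0\;,
\end{align}
where $b_0$ removes one $\lambda$ and three $\theta$'s. The lowest orders of
$d^2=P^2$ are
\begin{align}
d_0^2=0\;,\qquad\{d_0,d_a\}=0\;,\qquad\{d_a,d_b\}+2\{d_0,d_{ab}\}=2\delta_{ab}\;.
\end{align}
The $d_a$ thus act as gamma matrices on the cohomology $H(d_0)$ of polynomials in
$\lambda$ and $\theta$.

The constant $1$ is $d_0$-closed. Suppose that $1=d_0y$, where $y$ may be taken to
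be a Lorentz scalar. Then $1=b_0y'$, where $y'$ is the $\lambda\theta^3$ component
of $y$. In $D=10$, $\wedge^3{\bf16}={\bf560}$, and there is no such scalar. In
$D=11$, $\wedge^3{\bf32}={\bf32}\oplus{\bf1408}\oplus{\bf3520}$, and there is
exactly one:
\begin{align}
(\lambda\Omega\theta)(\theta\Omega\theta)=\tfrac14Q_0(\theta\Omega\theta)^2\;.
\end{align}
It is annihilated by $b_0$, since $\{Q_0,b_0\}=0$ and $b_0$ vanishes in degree
$0$. In both dimensions, then, the class $[1]$ is non-zero.

Products of gamma matrices are invertible, so the classes
$d_{[a_1}\cdots d_{a_k]}[1]$ are non-zero. In particular, $H(d_0)$ contains a
$4$-form in $D=11$ and a $2$-form in $D=10$. Neither module occurs in the
corresponding zero-mode cohomology $\cH$.

However, a module absent from $\cH$ is also absent from $H(d_0)$. To see this, let
$z$ be $d_0$-closed and lie in the isotypic component of that module. Its part of
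highest degree is $Q_0$-closed, and hence of the form $Q_0u$ with $u$ in the same
isotypic component. Then $z-d_0u$ has lower degree than $z$, and induction shows
that $z$ is exact. We have reached a contradiction.

\begin{quote}
\emph{No local $b$ operator on minimal pure spinor superfields is nilpotent, in
$D=11$ or in $D=10$.}
\end{quote}
This applies to the operator \eqref{bEq}. It also applies to the operator $b'$ of
refs. \cite{Review,MinimalB}, and so confirms the expectation that $b'^2\neq0$.

\subsection{Siegel gauge and propagators}

Fix a momentum with $P^2\neq0$. Suppose that Siegel gauge can be reached at all
ghost numbers, so that every $\Psi$ can be written as $\Psi'+Q\Lambda$ with
$b\Psi'=0$. The same decomposition applied to $\Lambda$ lets us take $b\Lambda=0$.
Then $b\Psi=P^2\Lambda$, and $b^2\Psi=0$.

The non-null momenta form a single orbit under complex Lorentz transformations and
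scalings. So $b^2$ would vanish at all of them, and hence identically, which we
have excluded. At every non-null momentum there are therefore minimal superfields
that cannot be brought to Siegel gauge.

The operator $b/P^2$ nevertheless inverts $Q$ on closed sources, which is what is
needed to solve field equations perturbatively. For example, let $\Psi_1$ and
$\Psi_2$ be closed plane waves with non-null total momentum. The cubic vertex of
ref. \cite{Towards} suggests the source
\begin{align}
J=F_{ab}\,(R_a\Psi_1)(R_b\Psi_2)\;,
\end{align}
which is closed by eq. \eqref{ShiftEq}. Then $\Psi_{12}=-bJ/P^2$ solves
$Q\Psi_{12}+J=0$. For physical fields it is a cubic polynomial in $\lambda$, given
explicitly by eqs. \eqref{CEq}, \eqref{REq} and \eqref{bEq}. It is the minimal
analogue of the two-particle superfield of ref. \cite{Taming}.

A nilpotent propagator is obtained by the standard replacement
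\begin{align}
\Delta=\frac{b\,Q\,b}{(P^2)^2}\;.
\end{align}
Since $[Q,b^2]=0$, we have $Qb^2Q=0$, and it follows that
\begin{align}
\{Q,\Delta\}=1\;,\qquad\Delta^2=0\;,\qquad Qb\Delta=0\;.
\end{align}
The corresponding gauge condition is $Qb\Psi=0$. For $P^2\neq0$ it is the
generalised Siegel gauge of ref. \cite{BenShaharGuillen}, in which $b\Psi$ is only
required to be exact. Each gauge orbit meets it in exactly one point. Indeed,
$bQ\Psi/P^2$ satisfies the condition and is gauge equivalent to $\Psi$, while
$QbQ\Lambda=P^2Q\Lambda$ vanishes only if $Q\Lambda=0$.

The double pole in $\Delta$ cannot be improved. If a covariant nilpotent
propagator of canonical dimension were a polynomial in $P_a$ divided by $P^2$, its
numerator would be a nilpotent local $b$ operator.

\section{Remarks\label{RemarksSection}}

The operators $b$ and $R_a$ of $D=11$ supergravity are now available without
non-minimal variables, and without poles on the singular subspace. Setting some
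components of $P_a$ to zero gives the corresponding operators for maximal
supergravity in lower dimensions. The price is that the operators contain the
inverses of $N+6$, $N+8$, $N+10$ and $\Xi$, so their definition is not that of a
differential operator in $\lambda$.

We have not constructed a minimal version of the operator $T$ in the quartic
vertex. Nor have we shown that the complete action of ref. \cite{Manifest} solves
the master equation when written with minimal operators. Our $R_a$ is not a
derivation of the product of superfields, so higher vertices may be needed. The
eigenvalues \eqref{SpectrumEq} should be useful in computing them.

Nothing is claimed here about loop diagrams. Integration still relies on
non-minimal variables, and the extension of our operators to the regulated
integrands has not been examined.

Finally, the result of Section \ref{GaugeSection} constrains the field-theoretic
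BV gauge fixing called for in ref. \cite{Review}. A covariant nilpotent propagator
with a simple pole requires more fields than the minimal superfield contains. The
proof indicates what is missing: a scalar at $\lambda\theta^3$ that can be mapped
to the lowest ghost, as the Nakanishi--Lautrup field is in Yang--Mills theory. It
would be interesting to find the smallest supersymmetric extension that supplies
it.

\end{document}
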